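\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand\Z{\mathbb{Z}}
\newcommand\E{\mathbb{E}}
\newcommand\Prob{\mathbb{P}}
\newcommand\eps{\varepsilon}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}

\begin{document}

\title{Large Sumsets from Medium-Sized Subsets: the Whole Range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that there is an absolute constant $c$ such that any two subsets $A$ and $B$ of $\Z_p$ with $|A|=|B|=n\le (p+1)/2$ have subsets $A'$ and $B'$ of size at most $c\sqrt n$ with $|A'+B'|\ge 2n-1$. This answers a question of Bollob\'as, Leader and Tiba. It follows from a theorem about sets of arbitrary sizes, valid throughout the range of the Cauchy--Davenport inequality. That theorem also determines, up to an absolute factor, the best constant in their theorem on large sumsets from medium-sized subsets.
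\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be a prime. By the Cauchy--Davenport theorem, non-empty sets $A,B\subset\Z_p$ with $|A|+|B|\le p+1$ have at least $|A|+|B|-1$ distinct sums. Bollob\'as, Leader and Tiba~\cite{BLT1} discovered that a bounded number of elements of $B$ already produce this many sums with $A$, provided that the two sets have comparable sizes and $|A|+|B|$ is bounded away from $p$. Fox, Luo, Pham and Zhou~\cite{FLPZ} then showed that three elements suffice when $|A|=|B|$ is at most a small multiple of $p$.

In a second paper~\cite{BLT2}, Bollob\'as, Leader and Tiba thinned out both sets at once. Their main theorem says that for $0<\alpha,\beta<1$ there is a constant $c$ with the following property. If $\alpha\le |A|/|B|\le 1/\alpha$ and $|A|+|B|\le(1-\beta)p$, and if $c_1\le|A|$ and $c_2\le|B|$ satisfy $c_1c_2\ge c\max(|A|,|B|)$, then some $c_1$ points of $A$ and $c_2$ points of $B$ have at least $|A|+|B|-1$ sums. Let $c(\alpha,\beta)$ be the infimum of such constants. (See~\cite{DMS} for a recent application of the results of~\cite{BLT2}.)

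They asked how $c(\alpha,\beta)$ depends on $\alpha$ and $\beta$. They also asked, in their Question~1, whether $O(\sqrt n)$ points from each of two $n$-sets suffice all the way up to $n=(p+1)/2$, even though $c(\alpha,\beta)$ is unbounded as $\beta\to0$. We know of no previous progress on either problem. Our main result settles both. In it, $1/0$ is read as $\infty$.

\begin{theorem}\label{main}
There is an absolute constant $C$ with the following property. Let $A$ and $B$ be non-empty subsets of $\Z_p$ with $|B|=\alpha|A|\le|A|$ and $|A|+|B|-1=(1-\beta)p\le p$. Let $c_1\le |A|$ and $c_2\le|B|$ be positive integers such that
\begin{equation}\label{hyp}
c_1c_2\ge C|A|\log(2/\alpha)\qquad\text{and}\qquad \min(c_1,c_2)\ge C\min(1/\beta,\sqrt p).
\end{equation}
Then there are $A'\subset A$ and $B'\subset B$ with $|A'|=c_1$, $|B'|=c_2$ and $|A'+B'|\ge|A|+|B|-1$.
\end{theorem}

Thus approaching $p$ costs nothing in the product $c_1c_2$: it only forbids either factor from being too small. Examples in Section~5 show that neither $\log(2/\alpha)$ nor $\min(1/\beta,\sqrt p)$ can be replaced by a function of smaller order.

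If $|A|=|B|=n$ then $\min(1/\beta,\sqrt p)\le2\sqrt n$, since either $n\ge p/4$ or $\beta\ge1/2$. So Question~1 of~\cite{BLT2} has a positive answer.

\begin{corollary}\label{cor1}
There is an absolute constant $c$ such that whenever $A,B\subset\Z_p$ and $1\le|A|=|B|=n\le(p+1)/2$, there are $A'\subset A$ and $B'\subset B$ with $|A'|=|B'|\le c\sqrt n$ and $|A'+B'|\ge2n-1$.
\end{corollary}

The condition $c_1c_2\ge c\max(|A|,|B|)$ forces $\min(c_1,c_2)\ge c$. So Theorem~\ref{main} also gives the upper bound in the next statement. The lower bound is proved in Section~5.

\begin{corollary}\label{cor2}
We have $c(\alpha,\beta)=\Theta\big(1/\beta+\log(1/\alpha)\big)$, with absolute implied constants.
\end{corollary}

When $n=(p+1)/2$, Corollary~\ref{cor1} asserts that $A'+B'=\Z_p$. Uniformly random subsets need an extra factor $\sqrt{\log p}$ in their sizes to achieve this, even when $A$ and $B$ are themselves random; the same factor appears in the sampling bounds of Alon and Pham~\cite{AP}. Our main tool removes it. Write $r(x)$ for the number of pairs $(a,b)\in A\times B$ with $a+b=x$.

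\begin{theorem}\label{cover}
For every $0<\eps\le1$ there is a constant $C$ with the following property. In the setting of Theorem~\ref{main}, suppose that \eqref{hyp} holds and that $\beta p<|B|$, and put $\eta=\max(\beta,p^{-1/2})$. Then there are $A'\subset A$ and $B'\subset B$ of sizes at most $c_1$ and $c_2$ such that $A'+B'$ contains all but at most $\eps\eta p$ of the points $x$ with $r(x)\ge\eps\min(\eta p,|B|)$.
\end{theorem}

Section~2 lists the results that we quote. Theorem~\ref{cover} is proved in Section~3 and Theorem~\ref{main} in Section~4. Section~5 gives the lower bounds, and Section~6 some questions that remain.

\vspace{5pt}
Throughout, we write $m=|A|+|B|-1$ and $t=p-m=\beta p$. Logarithms are natural, and $\|\cdot\|$ is the distance to the nearest integer. Since subsets may be enlarged, it is always enough to find subsets of sizes \emph{at most} $c_1$ and $c_2$. Note that the first inequality in \eqref{hyp} makes $c_1$ and $c_2$, and hence $|B|$ and $p$, large when $C$ is large.

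\section{Prerequisites}

Apart from the Cauchy--Davenport theorem and standard concentration inequalities, we quote three results. The first is due to Pollard~\cite{Pollard}.

\begin{theorem}\label{pollard}
If $A,B\subset\Z_p$ and $k$ is an integer with $1\le k\le\min(|A|,|B|)$, then
$\sum_x\min(r(x),k)\ge k\min(p,|A|+|B|-k)$.
\end{theorem}

If $t\ge0$, this says that $\sum_x(k-r(x))_+\le k(t+k-1)$. Taking $k=2\lfloor s\rfloor$, we obtain
\begin{equation}\label{few}
|\{x:r(x)\le s\}|\le 2t+4s\qquad\text{for }1\le s\le\min(|A|,|B|)/2.
\end{equation}

The second is Shao's almost-all Balog--Szemer\'edi--Gowers theorem~\cite{Shao}, in the version for unequal sizes recorded in~\cite[Section 2]{BLT1}.

\begin{theorem}\label{shao}
Given $\eps,K>0$, there is $\delta>0$ with the following property. Let $X$ and $Y$ be finite subsets of an abelian group, each of size at least $n$. Let $\Gamma\subset X\times Y$ have size at least $(1-\delta)|X||Y|$, and suppose that $S=\{x+y:(x,y)\in\Gamma\}$ has size at most $Kn$. Then there are $X_0\subset X$ and $Y_0\subset Y$ with $|X_0|\ge(1-\eps)|X|$, $|Y_0|\ge(1-\eps)|Y|$ and $|X_0+Y_0|\le|S|+\eps n$.
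\end{theorem}

The third is a consequence of Grynkiewicz's $3k-4$ theorem in $\Z_p$~\cite[Theorem 21.8]{Gry}; see~\cite[Theorem 4]{BLT2}.

\begin{theorem}\label{gry}
Given $\gamma>0$, there is $\eps>0$ with the following property. Let $X,Y\subset\Z_p$ satisfy $\min(|X|,|Y|)\ge2$, $|X|+|Y|\le3p/4$ and $|X+Y|\le|X|+|Y|-1+\eps\min(|X|,|Y|)$. Then $X$ lies in an arithmetic progression of size at most $(1+\gamma)|X|$.
\end{theorem}

We also need a simple estimate. If $A'$ and $B'$ are independent uniformly random subsets of $A$ and $B$ of fixed sizes $q_1|A|$ and $q_2|B|$, then
\begin{equation}\label{random}
\Prob(x\notin A'+B')\le e^{-q_1q_2r(x)}.
\end{equation}
Indeed, the left side is at most $\E(1-q_1)^{|B'\cap(x-A)|}$. This is the probability that $B'$ avoids a set $F$ obtained by keeping each point of $B\cap(x-A)$ independently with probability $q_1$. It is therefore at most $\E(1-q_2)^{|F|}=(1-q_1q_2)^{r(x)}$.

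\section{Proof of Theorem \ref{cover}}

We first describe the idea. Suppose that every point of a set $T$ is a popular sum of two dense sets $X$ and $Y$. One random sample from $X$ represents a given point of $T$ with constant probability. To bring the failure probability down to $\eta$ takes about $\log(1/\eta)$ samples, and this is the factor that we must not lose.

We find a pattern of size about $\log(1/\eta)$ that has many translates inside $X$. It is made from a cube of dimension $k$ and samples $Z_0,\dots,Z_k$, where $Z_i$ is repeated along a subcube with $2^{k-i}$ vertices. We choose translates of the pattern so that every point of $T$ is the sum of a position, a vertex of the cube and a point of a small set. Most copies of the cube can then be served by a single point of $Y$, using $Z_0$. If this fails, we split the cube in half and try $Z_1$, and so on. The large samples are cheap in $X$ because they are repeated only a few times, and cheap in $Y$ because they are rarely needed. The use of a random sample together with all its translates is borrowed from Croot and Sisask~\cite{CS}, and the cube is built as in Szemer\'edi's cube lemma~\cite{Sz}.

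Unpopular sums are treated one dyadic level at a time. Each level lies in a translate of a small set of approximate periods of $A$, and this makes the costs summable.

\vspace{5pt}
For $X,Y\subset\Z_p$ with $X$ non-empty, put $f_{X,Y}(y)=|X\cap(y-Y)|/|X|$. We say that $(X,Y)$ \emph{covers $T$ with cost $(d_1,d_2)$ and loss $e$} if there are $X'\subset X$ and $Y'\subset Y$ of sizes at most $d_1$ and $d_2$ with $|T\setminus(X'+Y')|\le e$. Costs and losses add when we take unions. Our first covering lemma does lose logarithms.

\begin{lemma}\label{simple}
Let $X,Y,W,H,T\subset\Z_p$ be non-empty, with $f_{X,Y}f_{W,H}\ge\delta>0$ on $T$, and let $\lambda\ge1$. Then $(X,Y)$ covers $T$ with cost $(d_1,d_2)$ and loss $e^{-\lambda}|T|$, provided that
\[
d_1,d_2\ge\frac{1000\lambda}{\delta},\qquad d_1d_2\ge\frac{1000\lambda^2|H|}{\delta^3},\qquad d_2\ge\frac{1000\lambda p|H|}{\delta^3|X||W|}.
\]
\end{lemma}

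\begin{proof}
Let $R=\lceil8\lambda/\delta\rceil$ and $u_i=\lfloor d_i/R\rfloor\ge\delta d_i/(18\lambda)$. Choose $a\in X$ and $w\in W$ uniformly and independently, and put $z=a-w$, $X_z=X\cap(z+W)$ and $Y_z=Y\cap(H-z)$. Let $X'$ and $Y'$ be uniformly random subsets of $X_z$ and $Y_z$ of sizes $\min(u_1,|X_z|)$ and $\min(u_2,|Y_z|)$.

Fix $y\in T$, and call $x\in X_z$ good if $y-x\in Y_z$. Given $z$, the point $a$ is uniform on $X_z$, and it is good exactly when $y-a\in Y$ and $y-w\in H$. So the proportion of good points in $X'$ has mean at least $\delta$, and it is at least $\delta/2$ with probability at least $\delta/2$. Each value $z$ has probability $|X_z|/(|X||W|)$, so $|X_z|<\delta|X||W|/(4p)$ with probability at most $\delta/4$. Hence, with probability at least $\delta/4$, the number of good points in $X'$ is at least
\[
\frac\delta2\min\Big(u_1,\frac{\delta|X||W|}{4p}\Big)\ge\frac{|H|}{u_2}.
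\]
Given this, $y\in X'+Y'$ with probability at least $1-1/e>1/2$. So $y$ is covered with probability at least $\delta/8$, and the union of $R$ independent rounds misses it with probability at most $e^{-\lambda}$.
\end{proof}

The next lemma is the heart of the paper. What matters is that the bounds required of $d_1d_2$ do not depend on $\eta$.

\begin{lemma}\label{key}
There is an absolute constant $C_0$ with the following property. Let $0<\sigma,\delta,\eta\le1/2$ and $\ell=\log(1/\eta)$. Let $X,Y,W,T\subset\Z_p$ with $|X|,|W|\ge\sigma p$, write $f=f_{X,Y}$, and let $\ell^3\le d_1\le\eta p$. Then $(X,Y)$ covers $T$ with cost $(d_1,d_2)$ and loss $\eta^2|T|$ in each of the following cases.
\begin{enumerate}
\item[(i)] We have $\delta\le f\le\delta'$ on $T$, $\ell\ge\Lambda$ and $d_1d_2\ge\Lambda^3N$, where
\[
\Lambda=C_0\delta^{-2}\log^2(1/\sigma),\quad E=T+W-W,\quad N=|\{y\in E:f(y)\le\delta'+\delta\}|+\sigma|E|.
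\]
\item[(ii)] We have $f\ge1-\sigma^{1/10}$ on $T$, $\sigma\le1/C_0$, $\ell\ge C_0\log(1/\sigma)$ and $d_1d_2\ge C_0p$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (i) put $L=\lceil400\delta^{-2}\log(1/\sigma)\rceil$. In case (ii) put $L=1024$, and take $\delta=1/2$, $\delta'=1$ and $W=E=\Z_p$. In both cases $L\delta^2\ge256$. Let $c$ be a small absolute constant, and let $M=2^k$ be the largest power of $2$ with $LM\log(1/\sigma)\le c\ell$. As $C_0$ is large, $M\ge4$ and $\eta$ is small. Put
\[
s_i=L(i+1)^5\quad(0\le i<k),\qquad s_k=L(k+1)^5+LM,\qquad q=\sum_{i=0}^k2^{k-i}s_i.
\]
Then $LM\le q=O(LM)$, so for small enough $c$ we have
\begin{equation}\label{size}
\sigma^{-8q}(2M^4)^{k+1}\le\eta^{-1/2}.
\end{equation}
Let $u$ be a positive integer with $uM\le\eta p$, to be chosen later. Steps 1 to 4 describe one round of a random construction.

\vspace{5pt}\noindent
\textbf{Step 1: the pattern.} Choose $x\in W$ uniformly, and do the following for $i=0,\dots,k$ in turn. If $i\ge1$, choose a fresh uniform point $x'$ of $S_{i-1}$ and put $v_i=x'-x$. Then choose independent uniform points $a_1,\dots,a_{s_i}$ of $X$ and put $Z_i=(a_1-x,\dots,a_{s_i}-x)$. Writing $Q_{j,i}$ for the set of subset sums of $v_{j+1},\dots,v_i$, define
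\[
S_i=\{w:\ w+Q_{0,i}\subset W,\ \text{and } w+Q_{j,i}+Z_j\subset X\text{ for all }j\le i\}.
\]
Thus $S_0$ consists of the $w\in W$ with $w+Z_0\subset X$, and for $i\ge1$ the set $S_i$ consists of the $w\in S_{i-1}\cap(S_{i-1}-v_i)$ with $w+Z_i\subset X$. By induction, $x$ is uniform on $S_i$ given $Z_0,v_1,Z_1,\dots,v_i,Z_i$. In particular, given the data up to $Z_{i-1}$, both $x$ and $x+v_i$ are uniform on $S_{i-1}$. Therefore
\begin{equation}\label{iid}
\text{each of }x+Z_i\text{ and }x+v_i+Z_{i-1}\text{ is a tuple of independent uniform points of }X.
\end{equation}
We call $(Z_0,v_1,\dots,v_k,Z_k)$ the \emph{pattern}.

Given the data up to $Z_{i-1}$, and with $S=S_{i-1}$, the point $v_i$ equals $v$ with probability $|S\cap(S-v)|/|S|^2$. So $|S|^2/(p|S\cap(S-v_i)|)$ has mean at most $1$. In the same way, the factor by which the condition $w+Z_i\subset X$ shrinks the set has mean at most $(p/|X|)^{s_i}\le\sigma^{-s_i}$. By Jensen's inequality, the numbers $E_i=\E\log(p/|S_i|)$ satisfy
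\[
E_0\le(1+s_0)\log(1/\sigma)\qquad\text{and}\qquad E_i\le2E_{i-1}+s_i\log(1/\sigma).
\]
Hence $E_k\le2q\log(1/\sigma)$, and $|S_k|\ge\sigma^{8q}p$ with probability at least $3/4$.

Consider a relation $\sum n_iv_i=0$ with integers $|n_i|<M^4$, not all zero; note that $M^4<p$ by \eqref{size}. Suppose that $n_i$ is the last non-zero coefficient. Given $x$ and the earlier data, $v_i$ is uniform on a set of size $|S_{i-1}|\ge|S_k|$. So the probability that $|S_k|\ge\sigma^{8q}p$ and some such relation holds is at most $(2M^4)^k/(\sigma^{8q}p)\le\eta^{1/2}\le1/4$.

Let $\mathcal G$ be the event that $|S_k|\ge\sigma^{8q}p$ and there is no such relation. It depends only on the pattern, and has probability at least $1/2$. We condition on $\mathcal G$, which at most doubles any probability or non-negative expectation.

\vspace{5pt}\noindent
\textbf{Step 2: the subset of $X$.} Let $\Xi$ be the set of $\xi\in\Z_p$ with $\|\xi v_i/p-2^{-i}\|\le1/(kM)$ for all $i$. We bound its size as in the classical Fej\'er kernel proof of Kronecker's theorem. The Fej\'er kernel $\Phi$ with frequencies $|n|<M^4$ satisfies $0\le\Phi(\theta)\le\min\big(M^4,1/(4M^4\|\theta\|^2)\big)$. Since there is no relation, the product of any subfamily of the $k$ functions $\Phi(\xi v_i/p-2^{-i})$ has mean $1$ over $\xi$. So the $\xi\notin\Xi$ contribute at most $k^3/(4M^2)\le1/2$ to the mean of the full product, and $|\Xi|\ge p/(2M^{4k})$.

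Choose $\xi\in\Xi$, $\xi'\in\Z_p$ and $\theta\in\mathbb R/\Z$ uniformly and independently. For $j\in\Z_{uM}$ let $I_j$ be the arc $[j/(uM),(j+1)/(uM))$, and put
\[
C_j=\{w\in S_k:(\xi w+\xi')/p\in I_j\},\qquad P=\{h\in\Z_p:\xi h/p-\theta\in I_0\cup I_1\}.
\]
Choose a uniform point $x_j$ from each non-empty $C_j$. Let $X'$ be the union of the sets $x_j+Q_{i,k}+Z_i$ over $0\le i\le k$ and those $0\le j<4u$ with $C_j\ne\emptyset$. Then $X'\subset X$ and $|X'|\le4uq$.

Fix $y\in T$. For $v\in Q_{0,k}$, define $j(v)$ by $(\xi(y-v)+\xi')/p-\theta\in I_{j(v)+1}$. Then $y-v-w\in P$ for all $w\in C_{j(v)}$. Every multiple of $1/M$ is within $1/M$ of a point $\xi v/p$ with $v\in Q_{0,k}$, so every arc of length $4/M$ contains such a point. Hence some $v\in Q_{0,k}$ has $0\le j(v)<4u$. If $C_{j(v)}$ is non-empty, we obtain
\begin{equation}\label{decomp}
y=x_{j(v)}+h_0+v\qquad\text{with }h_0\in P.
\end{equation}

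\vspace{5pt}\noindent
\textbf{Step 3: the subset of $Y$.} Let $f_i(h)$ be the proportion of entries $z$ of $Z_i$ with $h-z\in Y$. Put $\delta_i=\delta/4+\delta/(4(i+1))$ and $J_i=[\delta-\delta_i,\delta'+\delta_i]$.

A \emph{node} at level $i$ is a pair $(h_0,F)$ with $h_0\in\Z_p$ and $F\subset\{1,\dots,i\}$. Its \emph{value} is $h=h_0+\sum_{l\in F}v_l$, and for $i\ge1$ its \emph{parent} is the node $(h_0,F\setminus\{i\})$ at level $i-1$. The node is \emph{marked} if $f_i(h)\in J_i$. It is \emph{useful} if it is marked, $h\in T-W$, and it has no marked parent. For each useful node with $h_0\in P$, put into $Y'$ one point $h-z\in Y$ with $z$ in $Z_i$. Such a point exists because $f_i(h)>0$.

We estimate the expected number of useful nodes, before conditioning on $\mathcal G$. Fix $i$ and $F$, and index the nodes by $y'=x+h$. A useful node has $y'\in E$. For fixed $y'$, \eqref{iid} shows that $f_i(h)$ is the average of $s_i$ independent indicator variables with mean $f(y')$. It also shows that the value of $f_{i-1}$ at the parent is the average of $s_{i-1}$ such variables. If the node is marked and its parent is not, these two averages differ by at least $\delta_{i-1}-\delta_i\ge\delta/(8i^2)$. By Hoeffding's inequality this has probability at most $4e^{-L\delta^2i/128}$. A node at level $0$ with $f(y')>\delta'+\delta$ is marked with probability at most $e^{-L\delta^2/2}$. There are $2^i$ choices of $F$ at level $i$, so the expected number of useful nodes is $O(N')$, where
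\[
N'=|\{y\in E:f(y)\le\delta'+\delta\}|+e^{-L\delta^2/128}|E|.
\]
Note that $N'\le N$ in case (i), and $N'\le2p$ in case (ii). Whatever the pattern, each $h_0$ lies in $P$ with probability $2/(uM)$. Hence $\E|Y'|=O(N'/(uM))$.

\vspace{5pt}\noindent
\textbf{Step 4: the chance of missing a point.} Suppose that \eqref{decomp} holds, write $j=j(v)$, and suppose that $f_k(y-x_j)\in J_k$. Then the level $k$ node corresponding to $h_0$ and $v$ is marked. Consider the first marked node on the path to it, and say that it has level $i$ and value $h$. Then $y=x_j+v'+h$ for some $v'\in Q_{i,k}$. As $x_j+v'\in W$, this node is useful. So $y=(x_j+v'+z)+(h-z)\in X'+Y'$ for some $z$ in $Z_i$.

Call $C_j$ small if $|C_j|<|S_k|/(4uM)$, and call $w\in S_k$ bad if $f_k(y-w)\notin J_k$. We have shown that $y$ is missed only if, for some $v\in Q_{0,k}$, the cell $C_{j(v)}$ is small or $x_{j(v)}$ is bad. Fix $v$. Because $\theta$ is uniform, $j(v)$ is uniform and independent of the cells and of the points $x_j$.

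If $\xi$ were uniform on $\Z_p$, the points $\xi w+\xi'$ would be pairwise independent. Each $|C_j|$ would then have mean at least $|S_k|/(2uM)$ and variance at most its mean, so $C_j$ would be small with probability at most $8uM/|S_k|$. For $\xi\in\Xi$, the probability is therefore at most
\[
2M^{4k}\cdot8uM/|S_k|\le16M^{4k}\sigma^{-8q}\eta\le\eta^{1/2}/M,
\]
by \eqref{size}. Given the pattern, the probability that $C_{j(v)}$ is not small and $x_{j(v)}$ is bad is at most four times the proportion of bad points in $S_k$. That proportion has mean at most $2\pi(y)$, where $\pi(y)$ is the unconditioned probability that $x$ is bad. Summing over $v$, we obtain
\begin{equation}\label{miss}
\Prob(y\notin X'+Y')\le\eta^{1/2}+8M\pi(y).
\end{equation}

\vspace{5pt}\noindent
\textbf{Step 5: repetition.} In case (i), \eqref{iid} and Hoeffding's inequality give $\pi(y)\le2e^{-LM\delta^2/8}\le2e^{-32M}$. So \eqref{miss} is at most $e^{-M}$, and $R=\lceil3\ell/M\rceil=O(L\log(1/\sigma))$ independent rounds miss $y$ with probability at most $\eta^3$.

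In case (ii), if $x$ is bad then $y-a\notin Y$ for at least half of the entries $a$ of $x+Z_k$. So $\pi(y)\le(2\sigma^{1/20})^{s_k}$, and $8M\pi(y)\le\sigma^{LM/40}\le\eta^{c/80}$. Thus $R=O(1)$ rounds miss $y$ with probability at most $\eta^3$.

In both cases $qR=O(\ell^2)$, so $u=\lfloor d_1/(4qR)\rfloor$ is positive, and $uM\le d_1\le\eta p$ as required. The $R$ rounds use at most $d_1$ points of $X$. The expected number of points of $Y$ that they use is $O(RN'/(uM))=O(R^2LN'/d_1)$, which is at most $d_2/3$ if $C_0$ is large. By Markov's inequality, some outcome uses at most $d_2$ points of $Y$ and misses at most $3\eta^3|T|\le\eta^2|T|$ points of $T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cover}]
In this proof, implied constants may depend on $\eps$ but not on $C$. Put $\tau=\eps/10^6$ and $\ell=\log(1/\eta)$. Since $t<|B|\le|A|$, we have $|A|>p/3$ and $\ell\ge1$. By \eqref{hyp}, and as $\eta^{-2}\le p$, there are real numbers $e_1,e_2$ with
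\[
e_1e_2=p\qquad\text{and}\qquad 1/\eta\le e_i\le c_i/\sqrt{C/5}.
\]
In particular $e_i\le\eta p$, and any cost $O(e_i)$ is at most $c_i/2$ once $C$ is large. The theorem follows from the next two claims.

\vspace{7pt}
{\bf Claim A.} {\em The pair $(A,B)$ covers $\{x:r(x)\ge\tau|B|\}$ with cost $(c_1/2,c_2/2)$ and loss $\eps\eta p/2$.}

\vspace{5pt}
Let $\sigma=\sigma_0|B|/p$ and $\kappa=\sigma^{1/10}$, where the constant $\sigma_0\le1/C_0$ is small enough that $\kappa\le\tau$. Note that $\log(1/\sigma)=O(\log(2/\alpha))$. Let $K$ be a large constant. If $\ell\le K\log(2/\alpha)$, then random subsets of sizes $\lfloor c_i/2\rfloor$ suffice: by \eqref{random} they miss each relevant point with probability at most $e^{-C\tau\ell/(5K)}\le\eps\eta/2$. So we may assume that $\eta$ is small and that $\ell\ge\max(C_0,2)\log(1/\sigma)$.

Take $X=B$ and $Y=A$, so that $f=r/|B|$. Lemma~\ref{key}(ii) covers $\{f\ge1-\kappa\}$ with cost $(e_2,O(e_1))$ and loss $\eta^2p$. It remains to cover $T=\{\tau\le f<1-\kappa\}$. We have $\sum_y(1-f(y))=p-|A|\le2|B|=O(\sigma p)$. So in Lemma~\ref{key}(i), with $W=\Z_p$, $\delta=\kappa/2$ and $\delta'=1-\kappa$, we have $N=O(\sigma p/\kappa)$ and $\Lambda=O(\kappa^{-3})$. Thus $\Lambda^3N=O(p)$, and if $\ell\ge\Lambda$ we cover $T$ with cost $(e_2,O(e_1))$ and loss $\eta^2p$.

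If $\ell<\Lambda$, use Lemma~\ref{simple} instead, with $W=B$, $H=\Z_p\setminus A$, $\delta=\tau\kappa$ and $\lambda=2\ell=O(\kappa^{-3})$. Here $f_{W,H}=1-f$. The three lower bounds in that lemma are $O(\kappa^{-4})$, $O(\kappa^{-9}\sigma p)$ and $O(\kappa^{-6}/\sigma)$. The second is $O(p)$, and the other two are $O(\sigma^{-2})=O(1/\eta)$. So we cover $T$ with cost $(O(e_2),O(e_1))$ and loss $\eta^2p$. This proves Claim A.

\vspace{7pt}
{\bf Claim B.} {\em The pair $(A,B)$ covers $\{x:\eps\eta p\le r(x)<\tau|B|\}$ with cost $(O(e_1),O(e_2))$ and loss $\eps\eta p/2$.}

\vspace{5pt}
Let $\rho$ range over the numbers $2^i\eps\eta$, $i\ge0$, with $\rho p<\tau|B|$, and put
\[
U=\{x:\rho p\le r(x)<2\rho p\},\qquad\omega=\rho^{1/10}+(\eta/\rho)^{1/2}.
\]
The sum of $\omega$ over all $\rho$ is $O(1)$. So it is enough to cover each $U$ with cost $(O(\omega e_1),O(\omega e_2))$ and loss $\eps'\omega\eta p$, for a suitably small constant $\eps'$. Fix $\rho$. We may assume that $|U|\ge\eps'\omega\eta p$ and, after translating $B$, that $0\in U$.

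The function $\Delta(h)=|A\setminus(A+h)|$ is even and subadditive. The sets $A-h$ and $A$ meet $-B$ in $r(h)$ and $r(0)$ points, and the complement of $-B$ has $|A|+t-1$ points. It follows that
\begin{equation}\label{dist}
\Delta(h)\le r(h)+r(0)+t\qquad\text{and}\qquad r(h)\le r(0)+\Delta(h).
\end{equation}
Put $s=(5\rho+\eta)p=O(\rho p)$ and $V_j=\{h:\Delta(h)\le js\}$. Then $V_i\pm V_j\subset V_{i+j}$, and $U\subset\{r\le3\rho p\}\subset V_1$. Now $\Delta$ counts representations in $A-(\Z_p\setminus A)$, and $3000s\le|B|/4$. Applying \eqref{few} to this pair of sets gives
\[
|V_j|\le2+4js=O(\rho p)\qquad\text{for }j\le3000.
\]
In particular, there is $\lambda\ge1$ with $e^{-\lambda}|U|\le\eps'\omega\eta p/2$ and $\lambda=O(\log(2+\rho/\eta))=O(\ell)$.

Below we apply our lemmas at most twice, each time to a subset of $U$. If $\ell\ge\Lambda$ and $\eta$ is below a suitable constant, we use Lemma~\ref{key}(i) with $d_1=\rho^{1/10}e_i$, where $i=1$ if $X\subset A$ and $i=2$ if $X\subset B$. Then $\ell^3\le d_1\le\eta p$, and the loss $\eta^2p$ is at most $\eps'\omega\eta p/2$. The cost is acceptable provided that
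\begin{equation}\label{need1}
\Lambda^3N=O(\rho^{1/5}p).
\end{equation}
Otherwise $\lambda=O(\Lambda)$, and we use Lemma~\ref{simple}. As $e_i\ge1/\eta$, the cost is then acceptable provided that
\begin{equation}\label{need2}
\frac{\lambda^2|H|}{\delta^3}=O(\rho^{1/5}p)\qquad\text{and}\qquad\frac\lambda\delta+\frac{\lambda p|H|}{\delta^3|X||W|}=O(\omega/\eta).
\end{equation}

\vspace{5pt}\noindent
\textbf{Case 1: $|V_2|\ge\rho^{10}p$.} We also have $|V_2|\ge|U|\ge\eps'(\eta/\rho)^{3/2}\rho p$. Comparing these bounds with $|V_{1002}|=O(\rho p)$, we find $j$ with $2\le j\le1001$ and
\[
D:=|V_{j+1}|/|V_j|=O\big(\min(1/\rho,\rho/\eta)^{1/100}\big).
\]
Put $W=V_j$ and $H=V_{j+1}$, so that $U-W\subset H$. Let $A_0$ be the set of $a\in A$ with $a+w\notin A$ for at least half of the $w\in W$. Let $B_0$ be the set of $b\in B$ with $|(b+A)\cap H|\ge|W|/2$. By double counting and \eqref{dist},
\[
|A_0|\le\frac2{|W|}\sum_{w\in W}\Delta(w)=O(\rho p),\qquad|B_0|\le\frac2{|W|}\sum_{h\in H}r(h)=O(D\rho p).
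\]
Suppose that $a+b=y\in U$ with $a\in A\setminus A_0$ and $b\in B$. Then more than half of the $w\in W$ have $a+w\in A$, and $b+(a+w)=y+w\in H$. So $b\in B_0$. Therefore each $y\in U$ has at least $\rho p/2$ representations in $A_0+B$ or in $B_0+A$.

Split $U$ into two parts accordingly, and treat them with $(X,Y)=(A_0,B)$ and $(X,Y)=(B_0,A)$. For a non-empty part we have $|X|\ge\rho p/2$, and we may take $1/\delta=O(D)$, $\delta'=1$ and $\sigma=\rho^{10}$. Then $\Lambda=O(\rho^{-3/100})$ and $N\le2|V_{2j+1}|=O(\rho p)$. This gives \eqref{need1}, and also the first half of \eqref{need2} when $\lambda=O(\Lambda)$. The expression in the second half is $O(\lambda D^4/\rho)=O\big((\rho/\eta)^{1/2}/\rho\big)=O(\omega/\eta)$.

\vspace{5pt}\noindent
\textbf{Case 2: $|V_2|<\rho^{10}p$.} Take $X=A$, $Y=B$ and $\delta=\rho$. For Lemma~\ref{key}(i), take $W=\Z_p$, $\delta'=2\rho p/|A|$ and $\sigma=\rho^{10}$. Then $\{f\le\delta'+\delta\}\subset V_1$, so $N\le2\rho^{10}p$, while $\Lambda=O(\rho^{-3})$. This gives \eqref{need1}.

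For Lemma~\ref{simple}, take $W=V_1$ and $H=V_2$, so that $U-W\subset H$. Now $\lambda=O(\rho^{-3})$, which gives the first half of \eqref{need2}. Also $|H|/|W|\le\rho^{10}p/|U|=O(\rho^9/\eta)$. Since $|H|\ge|W|$, the expression in the second half is $O(\rho^{-6}|H|/|W|)=O(\rho^3/\eta)=O(\omega/\eta)$.

\vspace{5pt}
This proves Claim B, and with it Theorem~\ref{cover}.
\end{proof}

\section{Proof of Theorem \ref{main}}

Here is an outline. If $t<|B|$ and $t\le\sqrt p$, then Theorem~\ref{cover} leaves so few sums that we can add them one at a time. Otherwise put $n=\min(|B|,t)$. We cover almost all the sums with more than $\eps n$ representations. If that does not give $m$ sums, then $A$ and $B$ are close to progressions. The points near these progressions can be regarded as integers, and each of the remaining points has many partners with which it makes a new sum.

This is the broad scheme of~\cite{BLT2}, but now every estimate must be uniform in $\alpha$ and $\beta$. We begin with a stability statement in which the error is measured against the smallest of three sets.

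\begin{lemma}\label{stab}
For every $\gamma>0$ there is $\eps>0$ with the following property. Let $X_1,X_2,X_3\subset\Z_p$, and let $n\ge1/\eps$ be the least of their sizes. Suppose that $|X_1|+|X_2|+|X_3|$ is within $\eps n$ of $p$, and that $x_1+x_2+x_3=0$ has at most $\eps n^2$ solutions with $x_i\in X_i$. Then there are arithmetic progressions $P_1,P_2,P_3$ with a common difference such that $|X_i\triangle P_i|\le\gamma n$ for each $i$.
\end{lemma}

\begin{proof}
Assume that $\gamma$ is small and $n=|X_1|\le|X_2|\le|X_3|$. Put $\theta=\gamma/100$ and $\gamma_1=\theta^2/10$. Let $\eps_1\le\gamma_1$ be given by Theorem~\ref{gry} with parameter $\gamma_1/2$. Choose $K$ large in terms of $\eps_1$, and then $\eps$ small. We first show that $X_1$ differs from a progression in at most $\gamma_1n$ points.

Suppose that $|X_2|\le Kn$. The pairs in $X_1\times X_2$ whose sum is outside $-X_3$ have at most $|X_1|+|X_2|+\eps n$ sums. Theorem~\ref{shao}, with parameters $\eps_1/(10K)$ and $K+2$, gives $Y_i\subset X_i$ with $|X_i\setminus Y_i|\le\eps_1n/10$ and $|Y_1+Y_2|\le|Y_1|+|Y_2|+\eps_1n/2$. Now Theorem~\ref{gry} applies to $Y_1$ and $Y_2$.

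Suppose instead that $N=|X_2|>Kn$. Let $Y$ be the set of points of $X_1$ that occur in at most $\sqrt\eps\,n$ solutions, so that $|Y|\ge(1-\sqrt\eps)n$. For $y\in Y$, all but $\sqrt\eps\,n$ points of $X_2+y$ lie in the complement of $-X_3$, which has size at most $N+(1+\eps)n$. So every $h\in D=Y-Y$ has $|X_2\setminus(X_2+h)|\le s=\lfloor(1+3\sqrt\eps)n\rfloor$. Hence $g(h)=|X_2\cap(X_2+h)|$ is at least $N-js$ on the $j$-fold sumset $jD$.

Let $J=\lfloor K/4\rfloor$, so that $Js\le N/3$. The mean of $g$ is $N^2/p\le N/2$, so $JD\ne\Z_p$, and the Cauchy--Davenport theorem gives $|jD|\ge j(|D|-1)$ for $j\le J$. Apply Theorem~\ref{pollard} to $X_2$ and $-X_2$ with $k=N-Js$. As $\sum_hg(h)=N^2$, we get
\[
J^2s^2\ge\sum_h(g(h)-k)_+\ge s\sum_{j=1}^{J-1}|jD|\ge s(|D|-1)\binom J2.
\]
Thus $|D|\le1+2sJ/(J-1)\le2|Y|-1+\eps_1|Y|$, and Theorem~\ref{gry} applies to $Y$ and $-Y$.

In either case, after dilating and translating, $X_1$ is within $\gamma_1n$ of an interval and contains all but $3\gamma_1n$ points of $[-n/2,n/2]$. Write $X=X_2$ and $Z=-X_3$. Put $w=\lceil\theta n\rceil$, and partition $\Z_p$ into intervals, called blocks, of lengths between $w$ and $2w$. Call a block $X$-heavy if it contains at least $\theta w$ points of $X$, define $Z$-heavy likewise, and call the other blocks light.

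A point of $Z$ within distance $n/2-2w$ of an $X$-heavy block gives at least $\theta w-3\gamma_1n\ge\theta^2n/2$ solutions. So there are fewer than $\theta^2n/2$ such points, and the same holds with $X$ and $Z$ interchanged. In particular, heavy blocks of different kinds are at distance more than $n/2-4w$ from each other. If the light blocks have total length $L$, then
\[
p-(1+\eps)n\le|X|+|Z|\le(p-L)+\theta^2n+2\theta L,
\]
so $L\le(1+3\theta)n$. It follows that at most $2\theta n$ points of $X$ lie outside the $X$-heavy blocks, and similarly for $Z$. In particular, both kinds of heavy block occur.

As we go round $\Z_p$, each change from one kind to the other passes at least $n/2-5w$ points of light blocks. By the bound on $L$, there are exactly two changes. So there are intervals $P$ and $P'$ with $|P|+|P'|\le p-n+10w$ and $|X\setminus P|,|Z\setminus P'|\le2\theta n$. Then $|P\setminus X|+|P'\setminus Z|\le10w+\eps n+4\theta n\le20\theta n$, which completes the proof.
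\end{proof}

We now turn to the integers. A \emph{hole} of a finite set $X\subset\Z$ is an integer between $\min X$ and $\max X$ that is not in $X$. As in~\cite{BLT1}, the next proof takes the two endpoints together with some random points.

\begin{lemma}\label{base}
Let $X,Y\subset\Z$ be finite and non-empty, and put $\nu=\min(|X|,|Y|)$ and $\mu=|X|/\nu$. If $X$ and $Y$ each have at most $\nu/100$ holes, then there is $X'\subset X$ of size $O(\mu\log(2\mu))$ with $|X'+Y|\ge|X|+|Y|-1$.
\end{lemma}

\begin{proof}
If $\nu<100$ then both sets are intervals and the result is clear. So let $\nu\ge100$. Assume that $X$ has endpoints $0,k$ and $Y$ has endpoints $0,l$, and let $Y$ have $h$ holes. It suffices to cover all but $h$ points of $[0,k+l]$.

Partition $[0,k]$ into $O(\mu)$ blocks of lengths between $\nu/10$ and $\nu/5$. Let $X'$ consist of $0$, $k$, and $L$ independent uniform points of $X$ from each block. If $x$ is an integer and $I$ is a block with $x-I\subset[0,l]$, then a uniform $a\in X\cap I$ has $x-a\notin Y$ with probability at most $1/9$.

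Let $g=\lfloor l/2\rfloor$. Associate with each hole $y$ of $Y$ the point $y$ if $y<g$, and the point $y+k$ otherwise. As $0,k\in X'$, every missed point outside $[g,g+k)$ is associated with a hole. Suppose that $h'$ of the holes lie in $M=[g-\nu/5,g+\nu/5]$. Each of their associated points is missed with probability at most $1/9$, as we see from the first or the last block.

For $x\in[g,g+k)$, let $I$ be the block containing $x-g$, so that $x-I\subset M$. Let $\phi(x)\le1/9$ be the probability that $x-a$ is a hole of $Y$, for uniform $a\in X\cap I$. The values $\phi(x)$ belonging to any one block sum to at most $h'$. So the expected number of missed points in $[g,g+k)$ is at most $\sum_x\phi(x)^L=O(\mu9^{-L}h')$. This is at most $h'/2$ for some $L=O(\log(2\mu))$. The expected total number of missed points is then at most $(h-h')+h'/9+h'/2\le h$.
\end{proof}

To thin out both sets we split them into residue classes, following the proof of~\cite[Theorem 7]{BLT2}.

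\begin{lemma}\label{fibres}
There is an absolute constant $C_1$ with the following property. Let $A,B\subset\Z$ be finite and non-empty with $|B|=\alpha|A|\le|A|$, and suppose that each has at most $10^{-6}|B|$ holes. If $c_1\le|A|$ and $c_2\le|B|$ are positive integers with $c_1c_2\ge C_1|A|\log(2/\alpha)$, then some subsets of $A$ and $B$ of sizes at most $c_1$ and $c_2$ have at least $|A|+|B|-1$ sums.
\end{lemma}

\begin{proof}
Let $K\ge4000$ be a large constant, and take $C_1$ much larger. Put $d=\lfloor c_2/K\rfloor\ge1$ and $\nu=|B|/d\ge K$. Let $I$ and $J$ be the shortest intervals containing $A$ and $B$. For $x\in\Z_d$, write $A^x$ for the part of $A$ in the class $x$, and similarly for the other sets.

Call $A^x$ \emph{good} if $|I^x\setminus A^x|\le\nu/200$, and \emph{very good} if $|I^x\setminus A^x|\le\nu/1000$. Define the same terms for $B^y$ using $J$. For each of $A$ and $B$, all but at most $d/1000$ classes are very good. Translate $A$ so that $|A^0|\ge|A|/d$; then $A^0$ is good. If $A^x$ and $B^y$ are good, then Lemma~\ref{base}, after rescaling, provides $O(1)$ points of $B^y$ having at least $|A^x|+|B^y|-1$ sums with $A^x$.

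Let $A'$ be the union of $A^0$ and $L$ independent uniformly random classes $A^x$. For each $z\in\Z_d$ we put $O(1)$ points into $B'$, as follows. If $B^z$ is good, we use the pair $(A^0,B^z)$, and obtain at least $|A|/d+|B^z|-1$ sums in the class $z$. If $B^z$ is not good, then $|B^z|\le|J|/d+1-\nu/200$. With probability at least $1-2^{-L}$, one of our classes $x$ has both $A^x$ and $B^{z-x}$ very good. We then use this pair, and the number of sums obtained in the class $z$ is at least
\[
(|I|+|J|)/d-3-\nu/500\ge|A|/d+|B^z|+\nu/500.
\]
The right side is at most $4\nu/\alpha$. So for some $L=O(\log(2/\alpha))$, the expected number of sums in the class $z$ is at least $|A|/d+|B^z|$.

Summing over $z$, we find an outcome with $|A'+B'|\ge|A|+|B|-d$. Here $|B'|=O(d)\le c_2/2$ and $|A'|=O(L|A|/d)\le c_1/2$. Finally, Lemma~\ref{base} gives $A''\subset A$ with $|A''+B|\ge|A|+|B|-1$ and $|A''|=O(\alpha^{-1}\log(2/\alpha))\le c_1/2$. Adding $A''$ to $A'$, and at most $d$ suitable points to $B'$, supplies the missing sums.
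\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Put $\theta=10^{-7}$ and $\gamma=\theta/100$. Choose $\eps<\gamma/2$ so that Lemma~\ref{stab} holds with parameters $\gamma$ and $2\eps$, and then take $C$ large.

Suppose first that $t<|B|$ and $t\le\sqrt p$. Apply Theorem~\ref{cover} with $\lfloor c_1/2\rfloor$ and $\lfloor c_2/2\rfloor$. By \eqref{few}, at most $\sqrt p+2t+4\sqrt p\le7\sqrt p$ points of $A+B$ remain uncovered. As $c_i\ge C\sqrt p$, we may add a representation of each of them. Then $A'+B'=A+B$, and the Cauchy--Davenport theorem finishes this case.

From now on, either $t\ge|B|$ or $\sqrt p<t<|B|$. Put $n=\min(|B|,t)$. By \eqref{hyp}, in both cases $n$ is large and
\begin{equation}\label{budget}
c_1\ge C|A|/(2n),\qquad c_2\ge C|B|/(2n).
\end{equation}
Assume for a contradiction that no subsets of sizes at most $c_1$ and $c_2$ have $m$ sums.

\vspace{7pt}
{\bf Claim C.} {\em There are $A_1\subset A$ and $B_1\subset B$, of sizes at most $c_1/2$ and $c_2/2$, such that $A_1+B_1$ contains all but $\eps n$ of the points $x$ with $r(x)>\eps n$. Moreover, there is a set $T$ of size $\lceil t-\eps n\rceil$ with $\sum_{x\in T}r(x)\le\eps n^2$.}

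\vspace{5pt}
If $\sqrt p<t<|B|$, then $n=t=\eta p$, and Theorem~\ref{cover} gives $A_1$ and $B_1$. More than $t$ points lie outside $A_1+B_1$, so at least $t-\eps n$ points have $r(x)\le\eps n$. We choose $T$ from among these.

If $t\ge|B|$, then $n=|B|$. Let $A_1$ and $B_1$ be uniformly random subsets of sizes $\lfloor c_1/2\rfloor$ and $\lfloor c_2/2\rfloor$. Put $q=|A_1||B_1|/(|A||B|)$, $k=\lfloor\eps n\rfloor$ and $\zeta=e^{-qk/2}$. Since $q\ge C\log(2/\alpha)/(5n)$ and $m\le2n/\alpha$, we have $2\zeta m\le k$ and $\zeta\le1/2$. Let $P=\{x:r(x)>k/2\}$ and $\Sigma=\sum_{x\notin P}r(x)$. By \eqref{random} and the concavity of $1-e^{-qr}$ in $r$,
\[
m>\E|A_1+B_1|\ge(1-\zeta)(|P|+2\Sigma/k),
\]
so $|P|+2\Sigma/k\le m+k$. On the other hand, Theorem~\ref{pollard} gives $|P|+\Sigma/k\ge m-k$. Hence $\Sigma\le2k^2\le\eps n^2$. The complement of $P$ has at least $t-k$ points, and we choose $T$ inside it. The expected number of points of $P$ outside $A_1+B_1$ is at most $\zeta|P|\le k$. This proves Claim C.

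\vspace{7pt}
The least of the sizes of $A$, $B$ and $-T$ lies between $(1-\eps)n$ and $n$, and Lemma~\ref{stab} applies to these three sets. After a dilation, there are intervals $I$ and $J$ with $|A\triangle I|,|B\triangle J|\le\gamma n$.

Let $I^+$ and $J^+$ be obtained by extending $I$ and $J$ by $\lfloor\theta n\rfloor$ at each end. Put $A^*=A\cap I^+$ and $B^*=B\cap J^+$. Since $t\ge n$, we have $|I^+|+|J^+|\le p$, so we may regard $A^*$ and $B^*$ as sets of integers without changing the number of sums of any subsets. Each has at most $3\theta n\le10^{-6}\min(|A^*|,|B^*|)$ holes. By Lemma~\ref{fibres}, they have subsets $A_2$ and $B_2$, of sizes at most $c_1/4$ and $c_2/4$, with at least $|A^*|+|B^*|-1$ sums. Thus the shortfall
\[
D=m-|(A_1\cup A_2)+(B_1\cup B_2)|
\]
satisfies $0<D\le|A\setminus A^*|+|B\setminus B^*|\le2\gamma n$.

Consider any set $S\supset A_1+B_1$ with $|S|<m$. Every point of the interval $I+J$ at distance at least $3\gamma n$ from both ends has $r(x)\ge\gamma n>\eps n$. So $S$ contains at least $|I+J|-7\gamma n\ge m-9\gamma n$ points of $I+J$, and therefore at most $9\gamma n$ other points.

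Now let $a\in A\setminus A^*$. Then $a$ is at distance more than $\theta n$ from $I$, while $J$ and the complement of $I+J$ both have size at least $n/2$. So $a+J$ has at least $\theta n$ points outside $I+J$. It follows that
\begin{equation}\label{far}
|(a+B)\setminus S|\ge\theta n-10\gamma n\ge\theta n/2.
\end{equation}
In the same way, $|(A+b)\setminus S|\ge\theta n/2$ for each $b\in B\setminus B^*$.

Suppose that $|A\setminus A^*|\ge D/2$; the case $|B\setminus B^*|\ge D/2$ is symmetric. Choose $A_3\subset A\setminus A^*$ of size $\min(|A\setminus A^*|,\lfloor c_1/4\rfloor)$. As long as the current sumset $S$ has fewer than $m$ points, averaging \eqref{far} gives some $b\in B$ for which $A_3+b$ contains at least $\theta n|A_3|/(2|B|)$ new sums. So we reach $m$ sums after adding at most
\[
1+\frac{2D|B|}{\theta n|A_3|}=O\Big(\frac{|B|}n+\frac{|B|}{c_1}\Big)
\]
points of $B$. By \eqref{hyp} and \eqref{budget}, this is at most $c_2/4$. In total we have used at most $c_1$ points of $A$ and $c_2$ points of $B$, which is the desired contradiction.
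\end{proof}

\section{Lower bounds}

We first show that the second condition in \eqref{hyp} is needed, even when $|A|=|B|$ and all of $A$ may be used. Let $p$ be large, let $p/5\le n\le(p+1)/2$, and define $\beta$ by $2n-1=(1-\beta)p$. Put $u=\lfloor\sqrt p\rfloor$ and $g=\lfloor p/(3u)\rfloor\ge p/(4u)$, and take
\[
B=[1,n],\qquad A=[1,n-u]\cup F,\qquad F=\{n+1+ig:0\le i<u\}.
\]
The sumset $[1,n-u]+B$ has $2n-1-u$ points, and its complement is an interval of length $\beta p+u$. Each translate of $F$ meets this interval in at most $1+(\beta p+u)/g\le5+4\beta u$ points. So if $B'\subset B$ and $|A+B'|\ge2n-1$, then
\[
|B'|\ge\frac u{5+4\beta u}\ge\frac1{11}\min(1/\beta,\sqrt p).
\]
Letting $p\to\infty$, we see that $c(\alpha,\beta)\ge1/(11\beta)-1$ for $\beta\le1/2$.

For the dependence on $\alpha$, let $\alpha\le1/12$, and put $\mu=\lfloor1/(3\alpha)\rfloor$ and $k=\lfloor\mu\log_2(\mu/2)\rfloor$. Let $n$ be large and $p$ much larger. Take $A=[1,\mu n]$, and let $B$ contain each point of $[1,n]$ independently with probability $1/2$.

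Fix $A'\subset A$ of size $k$. A point $x\in[2,\mu n+n]$ is outside $A'+B$ with probability $2^{-d(x)}$, where $d(x)=|A'\cap[x-n,x-1]|$. The average of $d(x)$ is at most $k/\mu$. By convexity, the expected number of missed points is at least $\mu n2^{-k/\mu}\ge2n$. Each point of $[1,n]$ affects this number by at most $k$, so by the bounded differences inequality it exceeds $n$ with probability at least $1-e^{-2n/k^2}$.

There are at most $(\mu n)^k$ choices of $A'$. Hence there is a set $B$ with $|B|\ge n/3\ge\alpha|A|$ such that $|A'+B|<|A|$ for every $A'\subset A$ of size $k$. Taking $c_1=k$ and $c_2=|B|$, we obtain
\[
c(\alpha,\beta)\ge k/(3\mu)\ge\tfrac13\log_2(1/\alpha)-O(1).
\]
Together with the trivial bound $c(\alpha,\beta)\ge1$, these two examples complete the proof of Corollary~\ref{cor2}.

\section{Open problems}

The example that forces the factor $\log(2/\alpha)$ uses the whole of $B$. We have not determined whether this factor is still needed when only a small part of $B$ is used.

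\vspace{5pt}
{\bf Question 1. }{\em Does Theorem~\ref{main} remain true if the first condition in \eqref{hyp} is weakened to $c_1c_2\ge C|A|$ and $c_1\ge C\alpha^{-1}\log(2/\alpha)$?}

\vspace{5pt}
Lemma~\ref{key} shows that, for dense subsets of $\Z_p$, all the popular sums can be covered without a logarithmic loss. Step~2 of its proof uses the fact that $p$ is prime.

\vspace{5pt}
{\bf Question 2. }{\em Given $\delta>0$, is there a constant $C$ such that any subsets $A$ and $B$ of a finite abelian group $G$ have subsets of size at most $C\sqrt{|G|}$ whose sumset contains every $x$ with $r(x)\ge\delta|G|$?}

\vspace{5pt}
Finally, the constant in Corollary~\ref{cor1} is enormous, since our proof passes through Theorem~\ref{shao}. It would be good to have an argument giving a reasonable value.

\begin{thebibliography}{99}

\bibitem{AP} N. Alon and H. T. Pham, Random Cayley graphs and random sumsets, arXiv:2509.02561.

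\bibitem{BLT1} B. Bollob\'as, I. Leader and M. Tiba, Large sumsets from small subsets, \emph{Israel J. Math.} \textbf{268} (2025), 253--314.

\bibitem{BLT2} B. Bollob\'as, I. Leader and M. Tiba, Large sumsets from medium-sized subsets, arXiv:2206.09366.

\bibitem{CS} E. Croot and O. Sisask, A probabilistic technique for finding almost-periods of convolutions, \emph{Geom. Funct. Anal.} \textbf{20} (2010), 1367--1396.

\bibitem{DMS} G. Dahia, J. P. Marciano and V. Souza, Dense sets without large sumsets, arXiv:2607.15269.

\bibitem{FLPZ} J. Fox, S. Luo, H. T. Pham and Y. Zhou, Small subsets with large sumset: beyond the Cauchy--Davenport bound, \emph{Combin. Probab. Comput.} (2024); arXiv:2210.07196.

\bibitem{Gry} D. J. Grynkiewicz, \emph{Structural Additive Theory}, Springer, 2013.

\bibitem{Pollard} J. M. Pollard, A generalisation of the theorem of Cauchy and Davenport, \emph{J. London Math. Soc.} (2) \textbf{8} (1974), 460--462.

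\bibitem{Shao} X. Shao, On an almost all version of the Balog--Szemer\'edi--Gowers theorem, \emph{Discrete Analysis} 2019:12.

\bibitem{Sz} E. Szemer\'edi, On sets of integers containing no four elements in arithmetic progression, \emph{Acta Math. Acad. Sci. Hungar.} \textbf{20} (1969), 89--104.

\end{thebibliography}

\end{document}
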